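\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Instability of small excited states]{Instability of the small excited states of the cubic
nonlinear Schr\"odinger equation with harmonic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B35; 33C45}

\begin{document}

\begin{abstract}
We consider the standing waves of the cubic Schr\"odinger equation with harmonic trapping that
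bifurcate from the Hermite functions. On the line we prove that, for every $n\geq 2$ and either
sign of the nonlinearity, the wave with $n$ nodes is unstable at small amplitude. This was
conjectured by Zezyulin, Alfimov, Konotop and P\'erez-Garc\'ia in 2008. We also find all of the
unstable eigenvalues: there is one quartet for each integer $2\leq k\leq k^*(n)$, where
$k^*(n)/\sqrt n$ converges to an explicit constant. In dimensions two and three, with rationally
independent trap frequencies, we show that a small standing wave is spectrally stable if and only
if none of its quantum numbers exceeds one. All of the spectrally unstable waves are orbitally
unstable under the nonlinear flow.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The cubic nonlinear Schr\"odinger equation with a quadratic potential is the standard mean field
model of a trapped Bose--Einstein condensate. On the line, each Hermite function $\phi_n$ gives
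rise to a branch of standing waves with $n$ nodes \cite{KKMST,KAT}. In the defocusing case these
describe $n$ dark solitons at rest in the trap, and configurations of several dark solitons have
been studied both numerically and in experiments \cite{TWRGOKF}. The small waves with $n=0$ and
$n=1$ are known to be spectrally stable \cite{AZ,ZAKP}.

The stability of the higher states cannot be read off from the energy, of which they are saddle
points. Since the spectrum of the harmonic oscillator is equally spaced, each of the $n$ modes of
negative energy has, in the linear limit, the same frequency as a mode of positive energy. The
nonlinearity splits these $n$ double eigenvalues, either along the real axis or away from it.
Zezyulin, Alfimov, Konotop and P\'erez-Garc\'ia \cite{ZAKP} reduced the splitting to a family of
$2\times 2$ matrices whose entries are integrals of four Hermite functions. They found a non-real
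eigenvalue for each $n$ from $2$ to $6$ and conjectured that there is one for every $n\geq2$; the
same expectation appears in \cite{AZ}. To our knowledge the conjecture had been verified only for
individual values of $n$. Similar computations for the first radial excited states in higher
dimensions can be found in \cite{Ficek}.

The matrices of \cite{ZAKP} are the blocks of the linearization at $\phi_n$ of the cubic resonant
system studied in \cite{HT,Fennell}. For the lowest Landau level equation, which is a resonant
system of the planar trap, the corresponding question was answered by G\'erard, Germain and
Thomann \cite{GGT}. The coefficients there are ratios of factorials. On the line they are
hypergeometric sums, and the quantities that have to be compared can be very close: for the mode
that settles the conjecture, their relative difference is of order $n^{-2}$.

In this article we prove the conjecture by computing the ratio of these two quantities exactly. We
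then determine the whole unstable spectrum, classify the stable branches in non-resonant traps in
dimensions two and three, and pass from spectral to nonlinear instability.

\subsection{Presentation of the equation}

Let $d\in\{1,2,3\}$, and let $\Omega=(\Omega_1,\ldots,\Omega_d)$ have positive entries that are
linearly independent over $\mathbb{Q}$. When $d=1$ we take $\Omega=1$, which is no restriction by
scaling. We study
\begin{equation}
 iu_t = Hu+g|u|^2u,\qquad H=-\Delta+\sum_{j=1}^d\Omega_j^2x_j^2,\qquad g=\pm1.
 \label{eqn:nls}
\end{equation}
The eigenvalues of $H$ are simple. They are indexed by $n\in\N^d$, with eigenfunctions and
eigenvalues
\[
 \Phi_n(x)=\prod_{j=1}^d\Omega_j^{1/4}\phi_{n_j}(\Omega_j^{1/2}x_j),\qquad
 E_n=\sum_{j=1}^d\Omega_j(2n_j+1).
\]
For small $\epsilon>0$ there is a standing wave $e^{-i\omega t}\psi$ whose profile
$\psi=\psi_{n,\epsilon}=\epsilon\Phi_n+O(\epsilon^3)$ is real (Lemma \ref{lem:branch}). If we
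write $u=e^{-i\omega t}(\psi+v)$ and keep the terms that are linear in $v$, we obtain
$i\partial_t(v,\bar v)=\LL(v,\bar v)$, where
\begin{equation}
 \LL=\begin{pmatrix} H-\omega+2g\psi^2 & g\psi^2\\ -g\psi^2 & -(H-\omega+2g\psi^2)\end{pmatrix}.
 \label{eqn:L}
\end{equation}
This operator has compact resolvent on $L^2\times L^2$, and its spectrum is invariant under
$\lambda\mapsto\bar\lambda$ and $\lambda\mapsto-\lambda$. The wave is \emph{spectrally stable} if
all eigenvalues of $\LL$ are real, and \emph{spectrally unstable} otherwise.

\begin{conj*}[\cite{ZAKP}]
Let $d=1$ and $g=\pm1$. For every $n\geq2$, the wave $\psi_{n,\epsilon}$ is spectrally unstable
for all sufficiently small $\epsilon>0$.
\end{conj*}

Here and in all of our results $n$ is fixed first, and the threshold for $\epsilon$ depends on $n$
and $\Omega$. A restriction on the amplitude is to be expected, since numerically the waves with
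two and three nodes regain stability at larger amplitudes \cite{AZ,TWRGOKF}.

\subsection{Obtained results}

\subsubsection{The conjecture}

The instability can always be found at the frequency of the breathing mode, which is $4$ in our
normalization.

\begin{thm*}[Theorem \ref{thm:conj}, page \pageref{thm:conj}]
The conjecture is true. For $d=1$, $n\geq2$ and small $\epsilon$, the operator $\LL$ has an
eigenvalue $\lambda=4+O(\epsilon^2)$ with
\[
 \Im\lambda=\frac{\epsilon^2}{4}\left(\frac{8n^2+8n-25}{(n-1)n(n+1)(n+2)}\right)^{1/2}
 \int_\R\phi_n^2\,\phi_{n-2}\,\phi_{n+2}\,dx+O(\epsilon^4),
\]
and the integral is positive.
\end{thm*}

\subsubsection{The unstable spectrum}

We next decide the fate of each of the double eigenvalues $\pm2k$, $1\leq k\leq n$. Below, $K_0$
is the modified Bessel function and $\gamma$ is Euler's constant.

\begin{thm*}[Theorem \ref{thm:band}, page \pageref{thm:band}, and Theorem \ref{thm:asym},
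page \pageref{thm:asym}]
Let $d=1$ and $n\geq2$. There is an integer $k^*(n)\in[2,n]$ such that, for small $\epsilon$, the
non-real spectrum of $\LL$ consists of exactly one quartet $\pm\lambda_k,\pm\bar\lambda_k$ of
simple eigenvalues, $\lambda_k=2k+O(\epsilon^2)$, for each $2\leq k\leq k^*(n)$. Moreover
\[
 \lim_{n\to\infty}\frac{k^*(n)}{\sqrt n}=\sqrt{2z_*}\approx1.687,
\]
where $z_*$ is the unique positive solution of $K_0(z)=\log(z/2)+\gamma$.
\end{thm*}

\subsubsection{Anisotropic traps}

In each dimension exactly $2^d$ of the branches are stable.

\begin{thm*}[Theorem \ref{thm:aniso}, page \pageref{thm:aniso}]
Let $d\leq3$ and $n\in\N^d$. For small $\epsilon$, the wave $\psi_{n,\epsilon}$ is spectrally
stable if and only if $n\in\{0,1\}^d$.
\end{thm*}

\subsubsection{Nonlinear instability}

Finally we return to the full equation \eqref{eqn:nls}.

\begin{thm*}[Theorem \ref{thm:nonlin}, page \pageref{thm:nonlin}]
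Let $d\leq3$ and $n\notin\{0,1\}^d$. For small $\epsilon$, the wave $\psi_{n,\epsilon}$ is
orbitally unstable. Perturbations of size $\eta$ in the domain of $H$ can leave a fixed $L^2$
neighborhood of its orbit in time $O(|\log\eta|)$.
\end{thm*}

\subsection{Plan of the article}

Section 2 reduces the spectral problem to the blocks of the resonant system. Section 3 analyzes
these blocks on the line and contains the main computations. Anisotropic traps are treated in
Section 4, and nonlinear instability in Section 5.

\subsection{Notations and conventions}

\begin{itemize}
\item $\N=\{0,1,2,\ldots\}$, and $[z^m]F$ is the coefficient of $z^m$ in $F$.
\item The Hermite functions are orthonormal in $L^2(\R)$, with signs fixed by
\[
 G_z(x):=\sum_{m\geq0}\phi_m(x)\frac{z^m}{\sqrt{m!}}=\pi^{-1/4}e^{-x^2/2+\sqrt2\,xz-z^2/2}.
\]
\item $X=\{f\in H^2(\R^d):|x|^2f\in L^2\}$ is the domain of $H$, with the graph norm. As
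$d\leq3$, it is an algebra and embeds in $L^\infty$. Norms without a subscript are $L^2$ norms.
\item We set $c_j=4^{-j}\binom{2j}{j}$ for $j\geq0$ and $c_j=0$ for $j<0$, so that
$\sum c_jx^j=(1-x)^{-1/2}$. For $j\geq0$,
\begin{equation}
 c_j-c_{j-1}=-\frac{c_j}{2j-1},\qquad c_0+\cdots+c_{j-1}=2jc_j.
 \label{eqn:c}
\end{equation}
The sequence $(c_j)_{j\geq0}$ is decreasing and convex, and $jc_j^2$ increases to $1/\pi$.
\item We write $\mu=g\epsilon^2$. Constants in $O(\mu)$ may depend on $n$ and $\Omega$.
\end{itemize}

\section{Reduction to the resonant system}

Fix $n\in\N^d$. We first recall the construction of the standing waves.

\begin{lemma}\label{lem:branch}
For small $\mu\in\R$ there are a real $w\in X$ and $\omega\in\R$, unique near $(\Phi_n,E_n)$, such
that $Hw+\mu w^3=\omega w$ and $\langle w,\Phi_n\rangle=1$. They satisfy $w=\Phi_n+O(\mu)$ in $X$
and $\omega=E_n+\mu\int\Phi_n^4+O(\mu^2)$.
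\end{lemma}

\begin{proof}
Consider the smooth map $(h,\omega,\mu)\mapsto(H-\omega)(\Phi_n+h)+\mu(\Phi_n+h)^3$, where
$h\in X$ is real and orthogonal to $\Phi_n$. Its derivative in $(h,\omega)$ at $(0,E_n,0)$ is
$(h',\omega')\mapsto(H-E_n)h'-\omega'\Phi_n$. This is an isomorphism onto real $L^2$ because $E_n$
is simple, so the implicit function theorem applies. Pairing the equation with $\Phi_n$ gives the
expansion of $\omega$.
\end{proof}

We define $\psi_{n,\epsilon}=\epsilon w$ with $\mu=g\epsilon^2$. Let
\[
 \BB=\{k\in\Z^d:|k_j|\leq n_j\text{ for all }j\},
\]
and for $k\in\BB$ put
\[
 A_k=\int\Phi_n^2\Phi_{n+k}^2,\qquad B_k=\int\Phi_n^2\Phi_{n-k}\Phi_{n+k},\qquad
 D_k=A_k+A_{-k}-A_0.
\]
The resonant system of \eqref{eqn:nls} retains only the interactions
$\Phi_{m_1}\Phi_{m_2}\to\Phi_{m_3}\Phi_{m_4}$ with $m_1+m_2=m_3+m_4$. Its linearization at
$\Phi_n$ couples the mode $n+k$ to the mode $n-k$ alone, through the matrix
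\begin{equation}
 \mathsf M_k=\begin{pmatrix}2A_k-A_0&B_k\\-B_k&-(2A_{-k}-A_0)\end{pmatrix},
 \label{eqn:block}
\end{equation}
whose eigenvalues are $A_k-A_{-k}\pm(D_k^2-B_k^2)^{1/2}$. The next theorem says that these
matrices account for all non-real eigenvalues of $\LL$. Its first part is the perturbation
calculation of \cite{ZAKP}, in the framework of \cite{Kato}.

\begin{thm}\label{thm:reduce}
The following hold for small $\epsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item For each $k\in\BB$, the operator $\LL$ has exactly two eigenvalues, counted with algebraic
multiplicity, in a small fixed disc around $2\Omega\cdot k$. If $|D_k|\neq|B_k|$, they are
\begin{equation}
 2\Omega\cdot k+\mu\left(A_k-A_{-k}\pm\sqrt{D_k^2-B_k^2}\right)+O(\mu^2).
 \label{eqn:eig}
\end{equation}
They are non-real if $|D_k|<|B_k|$, and real if $|D_k|>|B_k|$.
\item Every non-real eigenvalue lies in one of these discs, with $k\neq0$. Its eigenvector can be
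normalized so that
\[
 (v_1,v_2)=(\zeta_1\Phi_{n+k},\zeta_2\Phi_{n-k})+O(\mu)\quad\text{in }L^2\times L^2,
 \qquad|\zeta_1|=|\zeta_2|=1.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:branch} we have $\LL=\LL_0+\mu\VV_\mu$, where
$\LL_0=\operatorname{diag}(H-E_n,E_n-H)$ is self-adjoint and, in operator norm,
\[
 \VV_\mu=\VV_0+O(\mu),\qquad
 \VV_0=\begin{pmatrix}2\Phi_n^2-A_0&\Phi_n^2\\-\Phi_n^2&-(2\Phi_n^2-A_0)\end{pmatrix}.
\]
By rational independence, $E_m-E_n=E_n-E_{m'}$ holds only if $m+m'=2n$. So the spectra of $H-E_n$
and $E_n-H$ meet exactly at the points $\lambda_0=2\Omega\cdot k$ with $k\in\BB$. The eigenspace
of $\LL_0$ at such a point is spanned by $(\Phi_{n+k},0)$ and $(0,\Phi_{n-k})$.

Let $P_0$ and $P_\mu$ be the Riesz projections of $\LL_0$ and $\LL$ for a small circle around
$\lambda_0$. Then $P_\mu=P_0+O(\mu)$, so $P_\mu$ has rank two. Since $P_0\LL_0=\lambda_0P_0$, the
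restriction of $\LL$ to the range of $P_\mu$ is similar to
\[
 (P_0P_\mu P_0)^{-1}P_0\LL P_\mu P_0=\lambda_0+\mu P_0\VV_0P_0+O(\mu^2)
\]
on the range of $P_0$. The matrix of $P_0\VV_0P_0$ is \eqref{eqn:block}. When $|D_k|\neq|B_k|$ its
eigenvalues are distinct, and \eqref{eqn:eig} follows. If $|D_k|<|B_k|$, the numbers
\eqref{eqn:eig} are not real. If $|D_k|>|B_k|$, their real parts are different. They are then not
conjugate to each other, and the symmetry of the spectrum forces both to be real.

(ii) Let $\LL(v_1,v_2)=\lambda(v_1,v_2)$ with $\lambda\notin\R$, and let
$J=\operatorname{diag}(1,-1)$. The operator $J\LL$ is symmetric, so
$\lambda(\|v_1\|^2-\|v_2\|^2)$ is real. We may therefore assume that $\|v_1\|=\|v_2\|=1$. The two
components of the eigenvalue equation give
\[
 \|(H-E_n-\lambda)v_1\|=O(\mu),\qquad\|(E_n-H-\lambda)v_2\|=O(\mu).
\]
Thus $\lambda$ is within $O(\mu)$ of the spectrum of $H-E_n$ and of that of $E_n-H$. Both sets are
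discrete; the first is bounded below and the second is bounded above. For small $\mu$ it follows
that $\lambda=2\Omega\cdot k+O(\mu)$ for some $k\in\BB$, and the same two estimates give the form
of $v_1$ and $v_2$.

Finally, $\LL(w,-w)=0$. One of the two eigenvalues near the origin is therefore real, and by
symmetry so is the other. Hence $k\neq0$.
\end{proof}

\section{The one-dimensional equation}

In this section $d=1$ and $n\geq1$. For $m\geq0$ and $0\leq k\leq n$ we write
\[
 a_m=\sqrt{2\pi}\int\phi_n^2\phi_m^2,\qquad
 b_k=\sqrt{2\pi}\int\phi_n^2\phi_{n-k}\phi_{n+k},\qquad
 \delta_k=a_{n+k}+a_{n-k}-a_n,
\]
and we abbreviate $a=a_n=b_0=\delta_0$. Then $b_k=\sqrt{2\pi}B_{\pm k}$ and
$\delta_k=\sqrt{2\pi}D_{\pm k}$. By Theorem \ref{thm:reduce}, our task is to compare $|\delta_k|$
with $|b_k|$.

\subsection{Representations of the coefficients}

Fennell \cite{Fennell} showed that the quartic form of the resonant system is an average over the
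rotations of $\R^3$ about the axis $(0,1,1)$, with a Gaussian in the first variable. The following
lemma is this representation written in the Hermite basis, and we include a short direct proof.
We use the notation
\[
 \Av F=\frac1\pi\int_0^\pi F\,d\theta,\qquad\tau=\cos^2(\theta/2).
\]

\begin{lemma}\label{lem:rot}
If $m_1+m_2=m_3+m_4$, then
\[
 \sqrt{2\pi}\int\phi_{m_1}\phi_{m_2}\phi_{m_3}\phi_{m_4}
 =\sqrt{\frac{m_3!\,m_4!}{m_1!\,m_2!}}\;[z^{m_3}]\Av\,
 (\tau z+1-\tau)^{m_1}\big((1-\tau)z+\tau\big)^{m_2}.
\]
\end{lemma}

\begin{proof}
A Gaussian integration gives
\[
 \sqrt{2\pi}\int G_{z_1}G_{z_2}G_{z_3}G_{z_4}
 =e^{(z_1+z_2)(z_3+z_4)/2}\,e^{-(z_1-z_2)^2/4}\,e^{-(z_3-z_4)^2/4}.
\]
We keep the terms that have the same degree in $(z_1,z_2)$ as in $(z_3,z_4)$. This leaves the
first factor unchanged. With $y=(z_1-z_2)(z_3-z_4)$, it replaces the product of the other two by
\[
 \sum_{j\geq0}\frac{(y/4)^{2j}}{(j!)^2}=\Av e^{(y\cos\theta)/2}.
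\]
The result is
\[
 \Av\exp\Big(z_1\big(\tau z_3+(1-\tau)z_4\big)+z_2\big((1-\tau)z_3+\tau z_4\big)\Big),
\]
and the lemma follows by comparing coefficients.
\end{proof}

Define $p_j=c_jc_{n-j}$. These numbers form a probability distribution on $\{0,\ldots,n\}$. It is
symmetric, so its mean is $n/2$, and it satisfies
\begin{equation}
 (j+1)(2n-2j-1)p_{j+1}=(2j+1)(n-j)p_j,\qquad 0\leq j\leq n.
 \label{eqn:p}
\end{equation}
Finite sums for integrals of four Hermite functions are classical; see \cite{Busbridge,AGV}. The
ones that we need are averages with respect to $p$.

\begin{prop}\label{prop:sums}
Let $\rho_k=\sqrt{(n-k)!\,(n+k)!}/n!$. Then
\begin{equation}
 a_m=\sum_jp_jc_{m-j},\qquad b_k=\rho_k\beta_k,\quad\text{where}\quad
 \beta_k=\sum_{j=k}^np_j\,4^{-j}\binom{2j}{j+k}.
 \label{eqn:sums}
\end{equation}
In particular $a_m>0$, $b_k>0$, and $a_{n+l}=\sum_jp_jc_{j+l}$.
\end{prop}

\begin{proof}
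Apply Lemma \ref{lem:rot} to $(n,m,n,m)$ and sum a geometric series. For small $y$,
\[
 \sum_{m\geq0}a_my^m=\Av\,[z^n]\frac{(\tau z+1-\tau)^n}{1-\tau y-(1-\tau)yz}
 =\Av\frac{(\tau+(1-2\tau)y)^n}{(1-\tau y)^{n+1}}.
\]
This is the coefficient of $x^n$ in
\[
 \Av\frac1{\tau(1-x)(1-y)+(1-\tau)(1-xy)}=\frac1{\sqrt{(1-x)(1-y)(1-xy)}},
\]
which gives the formula for $a_m$. The formula for $a_{n+l}$ follows from $p_j=p_{n-j}$.

Next apply the lemma to $(n,n,n+k,n-k)$. For $z=e^{i\varphi}$ we have
\[
 (\tau z+1-\tau)\big((1-\tau)z+\tau\big)=z\big(\cos^2\theta+\sin^2\theta\cos^2(\varphi/2)\big).
\]
The beta integral gives $\binom nj\Av\sin^{2j}\theta\cos^{2n-2j}\theta=p_j$. Hence $b_k/\rho_k$ is
the $k$-th Fourier coefficient of
\begin{equation}
 f(\varphi)=\sum_jp_j\cos^{2j}(\varphi/2),
 \label{eqn:f}
\end{equation}
and this coefficient is $\beta_k$.
\end{proof}

\subsection{Recurrence relations}

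We will use the quantities
\[
 N=n+\tfrac12,\qquad\kappa_k=k+\tfrac12,\qquad r_k=\sqrt{N^2-\kappa_k^2}=\sqrt{(n+k+1)(n-k)}.
\]

\begin{lemma}\label{lem:b}
For $1\leq k\leq n$, with $b_{n+1}=0$,
\begin{equation}
 \kappa_kr_kb_{k+1}-2Nkb_k+\kappa_{k-1}r_{k-1}b_{k-1}=0.
 \label{eqn:brec}
\end{equation}
Moreover $b_0>b_1>\cdots>b_n$.
\end{lemma}

\begin{proof}
By \eqref{eqn:p}, the polynomial $P(y)=\sum p_jy^j$ solves
\[
 y(1-y)P''+\big(\tfrac12-n-(\tfrac32-n)y\big)P'+\tfrac n2P=0.
\]
For the function $f(\varphi)=P(\cos^2(\varphi/2))$ of \eqref{eqn:f} this becomes
\[
 \big(f''+\tfrac n2f\big)\sin\varphi+\big(n+\tfrac12-(n-\tfrac12)\cos\varphi\big)f'=0.
\]
The $k$-th Fourier coefficient of this equation reads
\[
 (k+\tfrac12)(n+k+1)\beta_{k+1}-(2n+1)k\beta_k+(k-\tfrac12)(n-k+1)\beta_{k-1}=0,
\]
and multiplication by $\rho_k$ gives \eqref{eqn:brec}.

Now put $F_k=\kappa_kr_k(b_k-b_{k+1})$. Since $2k=\kappa_k+\kappa_{k-1}$, the recurrence says that
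\[
 F_{k-1}-F_k=\big(\kappa_k(N-r_k)+\kappa_{k-1}(N-r_{k-1})\big)b_k>0.
\]
As $F_n=0$, we get $F_k>0$ for $k<n$.
\end{proof}

The recurrence for $a_m$ is best stated in terms of the means
$\alpha_m=(a_0+\cdots+a_m)/(m+1)$. By \eqref{eqn:c} and \eqref{eqn:sums}, for $m\geq1$,
\begin{equation}
 m\alpha_{m-1}=2\sum_jp_j(m-j)c_{m-j},\qquad a_m-a_{m-1}=-\sum_j\frac{p_jc_{m-j}}{2m-2j-1},
 \label{eqn:mean}
\end{equation}
where the sums run over $0\leq j\leq\min(m,n)$.

\begin{lemma}\label{lem:a}
For all $m\geq0$,
\begin{equation}
 a_{m+1}-a_m=\frac{\alpha_m}{4(n-m)-2}.
 \label{eqn:arec}
\end{equation}
In particular $a_m$ increases for $m\leq n$ and decreases for $m\geq n$.
\end{lemma}

\begin{proof}
Fix $m\geq1$ and let $t_j=j(2n-2j+1)p_jc_{m-j}$. For $0\leq j\leq\min(m,n)$, the relations
\eqref{eqn:c} and \eqref{eqn:p} give
\begin{align*}
 t_{j+1}-t_j&=p_jc_{m-j}\left(\frac{2(2j+1)(n-j)(m-j)}{2m-2j-1}-j(2n-2j+1)\right)\\
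 &=p_jc_{m-j}\left(m-j+\frac{m(2n-2m+1)}{2m-2j-1}\right).
\end{align*}
The left side sums to zero. By \eqref{eqn:mean} this means that
$\alpha_{m-1}=2(2n-2m+1)(a_m-a_{m-1})$, which is \eqref{eqn:arec} with $m-1$ in place of $m$.
\end{proof}

We now turn \eqref{eqn:arec} into a closed relation for the $\delta_k$. For $0\leq k\leq n-1$
define
\[
 \sigma_k=\alpha_{n+k}+\alpha_{n-k-1},\qquad
 M_k=\sum_{m=n-k}^{n+k}a_m=a+\sum_{j=1}^k(a+\delta_j).
\]

\begin{lemma}\label{lem:delta}
For $0\leq k\leq n-1$ we have
\begin{equation}
 \sigma_k=(4k+2)(\delta_k-\delta_{k+1}),
 \label{eqn:sigma}
\end{equation}
so that $\delta_0>\delta_1>\cdots>\delta_n$. For $1\leq k\leq n-1$,
\begin{equation}
 r_{k-1}^2\sigma_{k-1}-r_k^2\sigma_k=T_k:=\sum_{i=0}^{k-1}\left(\frac{M_i}{4i+2}
 -\frac{\sigma_i}4\right)+\frac{M_{k-1}+M_k}2+k(a+\delta_k).
 \label{eqn:T}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:arec},
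\begin{equation}
 a_{n+k}-a_{n+k+1}=\frac{\alpha_{n+k}}{4k+2},\qquad
 a_{n-k}-a_{n-k-1}=\frac{\alpha_{n-k-1}}{4k+2}.
 \label{eqn:steps}
\end{equation}
Adding these gives \eqref{eqn:sigma}. Let $S_k^+=(N+\kappa_k)\alpha_{n+k}$ and
$S_k^-=(N-\kappa_k)\alpha_{n-k-1}$. These are the sums of $a_m$ over $m\leq n+k$ and over
$m\leq n-k-1$. Thus $M_k=S_k^+-S_k^-$, and
\[
 r_k^2\sigma_k=N(S_k^++S_k^-)-\kappa_kM_k,\qquad
 N(\alpha_{n+k}-\alpha_{n-k-1})=M_k-\kappa_k\sigma_k.
\]
The first identity gives
\[
 r_{k-1}^2\sigma_{k-1}-r_k^2\sigma_k=N(a_{n-k}-a_{n+k})+\tfrac12(M_{k-1}+M_k)+k(a+\delta_k).
\]
The second identity and \eqref{eqn:steps} give
\[
 N(a_{n-k}-a_{n+k})=\sum_{i=0}^{k-1}\frac{N(\alpha_{n+i}-\alpha_{n-i-1})}{4i+2}
 =\sum_{i=0}^{k-1}\left(\frac{M_i}{4i+2}-\frac{\sigma_i}4\right).\qedhere
\]
\end{proof}

\subsection{The dipole and breathing modes}

For $k=1$ and $k=2$ the ratio $\delta_k/b_k$ is an algebraic function of $n$.

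\begin{prop}\label{prop:ratio}
We have
\[
 \frac{\delta_1}{b_1}=\frac{n+1/2}{\sqrt{n(n+1)}}>1\quad(n\geq1),\qquad
 \frac{\delta_2}{b_2}=\frac{n^2+n-5/4}{\sqrt{(n-1)n(n+1)(n+2)}}\in(0,1)\quad(n\geq2).
\]
\end{prop}

\begin{proof}
Since $2c_{j+1}-c_j=4^{-j}\binom{2j}{j+1}$, Proposition \ref{prop:sums} gives
$2a_{n+1}-a=\beta_1$. By \eqref{eqn:steps},
\[
 2a_{n+1}-a=a-\alpha_n,\qquad 2a_{n-1}-a=a-\alpha_{n-1}.
\]
The definition of the means gives $n(a-\alpha_{n-1})=(n+1)(a-\alpha_n)$. Therefore
\[
 \delta_1=\frac12\left(1+\frac{n+1}n\right)\beta_1=\frac N{r_0}\,b_1,
\]
which is the first formula.

Now let $n\geq2$. Inserting $Nb_1=r_0\delta_1$ into \eqref{eqn:brec} with $k=1$, we find
\[
 b_2=\frac{r_0}{3r_1}(4\delta_1-a).
\]
Put $R=r_1^2=n^2+n-2$, so that $r_0^2=R+2$. Using \eqref{eqn:sigma}, $M_0=a$ and
$M_1=2a+\delta_1$, the case $k=1$ of \eqref{eqn:T} becomes
\[
 2(R+2)(a-\delta_1)-6R(\delta_1-\delta_2)=\tfrac52a+2\delta_1.
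\]
Solving for $\delta_2$ produces the same factor as in $b_2$:
\begin{equation}
 \delta_2=\frac{R+3/4}{3R}(4\delta_1-a).
 \label{eqn:d2}
\end{equation}
This factor is nonzero because $b_2>0$. Hence $\delta_2/b_2=(R+3/4)/\sqrt{R(R+2)}$, and
\begin{equation}
 1-\frac{\delta_2^2}{b_2^2}=\frac{8R-9}{16R(R+2)}=\frac{8n^2+8n-25}{16(n-1)n(n+1)(n+2)},
 \label{eqn:disc}
\end{equation}
which is positive since $R\geq4$.
\end{proof}

\begin{thm}\label{thm:conj}
Let $d=1$, $g=\pm1$ and $n\geq2$. For small $\epsilon>0$ the wave $\psi_{n,\epsilon}$ is
spectrally unstable. More precisely, $\LL$ has an eigenvalue $\lambda=4+O(\epsilon^2)$ with
\[
 \Im\lambda=\frac{\epsilon^2\,b_2}{4\sqrt{2\pi}}
 \left(\frac{8n^2+8n-25}{(n-1)n(n+1)(n+2)}\right)^{1/2}+O(\epsilon^4),\qquad b_2>0.
\]
\end{thm}

\begin{proof}
Insert \eqref{eqn:disc} into \eqref{eqn:eig} with $k=2$.
\end{proof}

\subsection{The band of unstable modes}

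We will show that the inequality $\delta_k<b_k$ persists for all $k\geq2$. The proof is a Sturm
comparison: as long as it is positive, the sequence $\delta_k$ is a supersolution of the
recurrence \eqref{eqn:brec}. We first check that the $\sigma_k$ are all of the same size.

\begin{lemma}\label{lem:size}
If $n\geq4$, then $\sigma_i\leq1.46\,\sigma_k$ for all $0\leq i,k\leq n-1$.
\end{lemma}

\begin{proof}
We claim that $c_n\leq\alpha_m\leq\sqrt{2/(\pi n)}$ for $0\leq m\leq2n-1$.

For $m\leq n$, Lemma \ref{lem:a} gives $a_m\geq a_0=c_n$. For $1\leq k\leq n-1$, the quantity
\[
 \frac1k\sum_{l=1}^ka_{n+l}=\frac1k\sum_{l=1}^k\sum_jp_jc_{j+l}
\]
is an average of the convex decreasing sequence $c$, with mean index $n/2+(k+1)/2\leq n$. By
Jensen's inequality it is at least $c_n$. This proves the lower bound.

For $m\geq n$ we use \eqref{eqn:mean}, the bound $jc_j\leq\sqrt{j/\pi}$ and the concavity of the
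square root:
\[
 \alpha_{m-1}\leq\frac2{m\sqrt\pi}\sum_jp_j\sqrt{m-j}\leq\frac{2\sqrt{m-n/2}}{m\sqrt\pi}
 \leq\sqrt{\frac2{\pi n}}.
\]
Since $\alpha_0\leq\cdots\leq\alpha_{n-1}$, the upper bound holds for all indices.

It follows that $(\sigma_i/\sigma_k)^2\leq2/(\pi nc_n^2)\leq1/(2\pi c_4^2)$. With $c_4=35/128$,
this is less than $2.13<1.46^2$.
\end{proof}

\begin{lemma}\label{lem:super}
If $2\leq k\leq n-1$ and $\delta_{k+1}>0$, then
\begin{equation}
 \kappa_kr_k\delta_{k+1}-2Nk\delta_k+\kappa_{k-1}r_{k-1}\delta_{k-1}\leq0.
 \label{eqn:super}
\end{equation}
\end{lemma}

\begin{proof}
We have $r_j\leq N-\kappa_j^2/(2N)$ and $\delta_{k-1}>\delta_{k+1}>0$. In view of
\eqref{eqn:sigma}, it is therefore enough to prove that
\begin{equation}
 N^2(\sigma_{k-1}-\sigma_k)\leq2\kappa_k^3\delta_{k+1}+2\kappa_{k-1}^3\delta_{k-1}.
 \label{eqn:goal}
\end{equation}

\emph{Case $k=2$.} Let $y=\sigma_1-\sigma_2=6\delta_1-16\delta_2+10\delta_3$. We may assume that
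$y>0$. Writing out \eqref{eqn:T}, and using $r_1^2=r_2^2+4$, we get
\[
 r_2^2y+24(\delta_1-\delta_2)=T_2=\tfrac{29}6a+\tfrac16\delta_1+4\delta_2.
\]
Here $n\geq3$, so $R\geq10$, and \eqref{eqn:d2} gives $a\leq4\delta_1-\frac83\delta_2$. Hence
\[
 r_2^2y\leq-\tfrac92\delta_1+16\delta_2\leq\tfrac32\delta_1+10\delta_3,
\]
where the last step uses $y>0$. Since $N^2\leq3r_2^2$ for $n\geq3$, we obtain
$N^2y\leq\frac92\delta_1+30\delta_3$. The right side of \eqref{eqn:goal} is
$\frac{27}4\delta_1+\frac{125}4\delta_3$, which is larger.

\emph{Case $k\geq3$.} By \eqref{eqn:T} and \eqref{eqn:sigma},
\[
 N^2(\sigma_{k-1}-\sigma_k)=T_k+\kappa_{k-1}^2\sigma_{k-1}-\kappa_k^2\sigma_k,\qquad
 \delta_{k-1}=\delta_{k+1}+\frac{\sigma_k}{4\kappa_k}+\frac{\sigma_{k-1}}{4\kappa_{k-1}}.
\]
So \eqref{eqn:goal} is equivalent to
\begin{equation}
 T_k+\tfrac12\kappa_{k-1}^2\sigma_{k-1}\leq2(\kappa_k^3+\kappa_{k-1}^3)\delta_{k+1}
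 +\left(\kappa_k^2+\frac{\kappa_{k-1}^3}{2\kappa_k}\right)\sigma_k.
 \label{eqn:goal2}
\end{equation}
As $\delta_j\leq\delta_1=a-\sigma_0/2$ for $j\geq1$, we have $M_i\leq(2i+1)a-i\sigma_0/2$. We use
this bound for $M_{k-1}+M_k$ in \eqref{eqn:T}, and the weaker bound $M_i\leq(2i+1)a$ in the sum
over $i$. This gives
\[
 T_k\leq\frac{7k}2a+k\delta_k-\frac{2k-1}4\sigma_0-\frac14\sum_{i<k}\sigma_i.
\]
Substitute $a=\delta_k+\sum_{i<k}\sigma_i/(4i+2)$ and $\delta_k=\delta_{k+1}+\sigma_k/(4k+2)$.
Every $\sigma_i$ then has a positive coefficient. Since $n\geq4$, Lemma \ref{lem:size} applies,
and with $h_k=\sum_{i<k}1/(4i+2)$ it yields
\[
 T_k+\tfrac12\kappa_{k-1}^2\sigma_{k-1}\leq\frac{9k}2\delta_{k+1}+q_k\sigma_k,\qquad
 q_k=1.46\left(\frac{7k}2h_k-\frac{3k-1}4+\frac{\kappa_{k-1}^2}2\right)+\frac{9k}{8k+4}.
\]
We have $9k/2\leq2\kappa_k^3$, so it remains to check that
$q_k\leq\kappa_k^2+\kappa_{k-1}^3/(2\kappa_k)$. The right side of this inequality equals
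\[
 \tfrac32k^2+\tfrac98-\tfrac1{2k+1}.
\]
For $k=3$ it exceeds $14.48$, while $h_3=23/30$ gives $q_3<14.37$. For $k\geq4$ it exceeds
$\frac32k^2+1$. In this range $7h_k\leq k+2$, because $h_4=88/105$ and $h_{k+1}-h_k<1/7$.
Therefore
\[
 q_k\leq\tfrac32\left(k^2-\tfrac k4+\tfrac38\right)+\tfrac98<\tfrac32k^2+1.
\]
This proves \eqref{eqn:goal2}.
\end{proof}

\begin{prop}\label{prop:sturm}
We have $\delta_k<b_k$ for all $2\leq k\leq n$.
\end{prop}

\begin{proof}
We may assume that $\delta_k>0$, and then $\delta_j>0$ for all $j\leq k$. Consider the Wronskian
\[
 W_j=\kappa_jr_j(b_j\delta_{j+1}-b_{j+1}\delta_j).
\]
By \eqref{eqn:brec}, the difference $W_j-W_{j-1}$ is $b_j$ times the left side of
\eqref{eqn:super} at the index $j$. So $W_j\leq W_{j-1}$ for $2\leq j\leq k-1$. Proposition
\ref{prop:ratio} shows that $W_1<0$. Thus $\delta_j/b_j$ decreases for $1\leq j\leq k$, and
$\delta_k/b_k\leq\delta_2/b_2<1$.
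\end{proof}

For $n\geq2$ we define
\[
 k^*(n)=\max\{k\leq n:\delta_k+b_k>0\}.
\]
Since $\delta_2>0$, we have $k^*(n)\geq2$. From \eqref{eqn:sums} one computes, for example,
$k^*(2)=2$ and $k^*(3)=k^*(4)=3$.

\begin{thm}\label{thm:band}
Let $d=1$, $g=\pm1$ and $n\geq2$. For small $\epsilon>0$, the non-real spectrum of $\LL$ consists
of one quartet $\pm\lambda_k,\pm\bar\lambda_k$ of simple eigenvalues for each
$2\leq k\leq k^*(n)$, where
\[
 \lambda_k=2k+\frac{\epsilon^2}{\sqrt{2\pi}}\left(g(a_{n+k}-a_{n-k})
 +i\sqrt{b_k^2-\delta_k^2}\right)+O(\epsilon^4).
\]
\end{thm}

\begin{proof}
We first note that $|\delta_k|\neq b_k$ for $1\leq k\leq n$. By \eqref{eqn:sums}, the number
$\delta_k$ is rational, while $b_k$ is a nonzero rational multiple of $\sqrt{(n+k)!/(n-k)!}$. This
square root is irrational, by the theorem of Erd\H{o}s \cite{Erdos} that a product of two or more
consecutive positive integers is never a square.

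By Lemmas \ref{lem:b} and \ref{lem:delta}, the sequence $\delta_k+b_k$ is decreasing. So
$\delta_k>-b_k$ exactly when $k\leq k^*(n)$. By Propositions \ref{prop:ratio} and
\ref{prop:sturm}, $\delta_k<b_k$ exactly when $k\geq2$. The result now follows from Theorem
\ref{thm:reduce}.
\end{proof}

\subsection{The number of unstable modes}

\begin{thm}\label{thm:asym}
Suppose that $n\to\infty$ and $k^2/(2n)\to z\in(0,\infty)$. Then
\begin{equation}
 \frac{\pi b_k}{c_n}\to K_0(z),\qquad\frac{\pi\delta_k}{c_n}\to-\log\frac z2-\gamma.
 \label{eqn:limits}
\end{equation}
Consequently $k^*(n)/\sqrt n\to\sqrt{2z_*}$, where $z_*$ is the unique positive solution of
$K_0(z)=\log(z/2)+\gamma$.
\end{thm}

\begin{proof}
By considering $j\leq n/2$ and $j>n/2$ separately, we see that
\begin{equation}
 0\leq\frac{c_{n-j}}{c_n}-1\leq\frac{Cj}{\sqrt{n(n-j+1)}},\qquad0\leq j\leq n.
 \label{eqn:dom}
\end{equation}
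Below, a sum over $1\leq j\leq n$ is regarded as the integral of a step function of
$x\in(0,1]$, with $j=\lceil nx\rceil$.

We start with $b_k$. For $j\geq k$, write $4^{-j}\binom{2j}{j+k}=c_je_j$, where
\[
 e_j=\prod_{i=1}^k\left(1-\frac{2i-1}{j+i}\right)\leq e^{-k^2/(2j)}.
\]
If $j/n\to x>0$, then $e_j\to e^{-2z/x}$. In particular $\rho_k=e_n^{-1/2}\to e^z$. By
\eqref{eqn:dom} and the bound on $e_j$, dominated convergence applies with the majorant
$C(1-x)^{-1/2}$. It gives
\[
 \frac{\pi\beta_k}{c_n}=\pi\sum_{j=k}^n\frac{c_{n-j}}{c_n}c_j^2e_j
 \to\int_0^1\frac{e^{-2z/x}}{x\sqrt{1-x}}\,dx=\int_0^\infty e^{-z(1+\cosh v)}\,dv=e^{-z}K_0(z),
\]
where we substituted $x=\cosh^{-2}(v/2)$. This proves the first limit.

For the second limit we use $\delta_k=a-\sum_{i<k}\sigma_i/(4i+2)$. Watson's expansion of the
Landau constants \cite{Watson} states that
\[
 \pi\sum_{j\leq n}c_j^2=\log n+\gamma+4\log2+o(1).
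\]
By \eqref{eqn:dom} and dominated convergence,
\[
 \pi\sum_{j\leq n}c_j^2\left(\frac{c_{n-j}}{c_n}-1\right)
 \to\int_0^1\left(\frac1{\sqrt{1-x}}-1\right)\frac{dx}x=2\log2.
\]
Since $a=\sum c_{n-j}c_j^2$, we conclude that
\begin{equation}
 \pi a/c_n=\log n+\gamma+6\log2+o(1).
 \label{eqn:aasym}
\end{equation}
Next, $\alpha_n=2(a_n-a_{n+1})=\sum c_{n-j}c_j^2/(j+1)$. The identity
$c_j^2/(j+1)=4(j+1)c_{j+1}^2-4jc_j^2$ shows that $\sum_{j\geq0}c_j^2/(j+1)=4/\pi$. With
\eqref{eqn:dom} we get $\pi\alpha_n/c_n=4+O(n^{-1}\log n)$. Moreover
$|\alpha_m-\alpha_{m-1}|\leq a/(m+1)$. Thus, uniformly in $i<k$,
\[
 \pi\sigma_i/c_n=8+O(n^{-1/2}\log n).
\]
Finally, $\sum_{i<k}8/(4i+2)=2\log k+2\gamma+4\log2+o(1)$. Subtracting this from
\eqref{eqn:aasym} gives $\pi\delta_k/c_n=\log(4n/k^2)-\gamma+o(1)$, as claimed.

The function $K_0(z)-\log(z/2)-\gamma$ decreases strictly from $+\infty$ to $-\infty$ on
$(0,\infty)$. By \eqref{eqn:limits}, $\delta_k+b_k$ is eventually positive if $z<z_*$ and
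eventually negative if $z>z_*$. Since it is decreasing in $k$, the limit of $k^*(n)/\sqrt n$
follows.
\end{proof}

\section{Anisotropic traps}

We return to $d\leq3$. To record the dependence on $n$, we write $a_m^{(n)}$, $b_k^{(n)}$ and
$\delta_k^{(n)}$ for the coefficients of Section 3, with $a_0^{(0)}=b_0^{(0)}=1$. Separation of
variables gives
\begin{equation}
 \frac{A_k}{A_0}=\prod_{j=1}^d\frac{a^{(n_j)}_{n_j+k_j}}{a^{(n_j)}_{n_j}},\qquad
 \frac{B_k}{A_0}=\prod_{j=1}^d\frac{b^{(n_j)}_{|k_j|}}{a^{(n_j)}_{n_j}}.
 \label{eqn:product}
\end{equation}
The factors with $k_j=0$ are equal to one.

\begin{thm}\label{thm:aniso}
Let $d\leq3$, $g=\pm1$ and $n\in\N^d$. For small $\epsilon>0$, the wave $\psi_{n,\epsilon}$ is
spectrally stable if and only if $n\in\{0,1\}^d$.
\end{thm}

\begin{proof}
If $k\in\BB$ has a single nonzero entry $k_j$, then \eqref{eqn:product} gives
\[
 D_k/B_k=\delta^{(n_j)}_{|k_j|}\big/b^{(n_j)}_{|k_j|}.
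\]
If some $n_j\geq2$, we take such a $k$ with $k_j=2$. Then $|D_k|<|B_k|$ by Proposition
\ref{prop:ratio}, and the wave is unstable by Theorem \ref{thm:reduce}(i).

Now let $n\in\{0,1\}^d$. By Theorem \ref{thm:reduce} it suffices to show that $|D_k|>|B_k|$ for
all nonzero $k\in\BB$. If $k$ has a single nonzero entry, this follows from Proposition
\ref{prop:ratio}. For the remaining $k$ we use the values
\[
 a^{(1)}_0=\tfrac12,\qquad a^{(1)}_1=\tfrac34,\qquad a^{(1)}_2=\tfrac7{16},\qquad
 b^{(1)}_1=\tfrac{\sqrt2}8,
\]
which come from \eqref{eqn:sums}. Each nonzero entry of $k$ contributes a factor at most $2/3$ to
$A_{\pm k}/A_0$, and the factor $\sqrt2/6$ to $B_k/A_0$. With at least two such entries,
\[
 \frac{D_k}{A_0}\leq2\cdot\frac49-1=-\frac19,\qquad0<\frac{B_k}{A_0}\leq\frac1{18}.\qedhere
\]
\end{proof}

\section{Nonlinear instability}

Fix $n\notin\{0,1\}^d$ and a small $\epsilon>0$. By Theorems \ref{thm:reduce} and
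\ref{thm:aniso}, the set of non-real eigenvalues of $\LL$ is finite and nonempty. Let $\Gamma>0$
be the largest of their imaginary parts. We follow the usual route from linear to nonlinear
instability, as in \cite{GSS}. It requires a bound on the group $U(t)=e^{-it\LL}$, which exists on
$L^2\times L^2$ because $\LL-\LL_0$ is bounded.

\begin{lemma}\label{lem:group}
There is a constant $C$, depending on $\epsilon$, such that
$\|U(t)V\|_{X\times X}\leq Ce^{3\Gamma|t|/2}\|V\|_{X\times X}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Fix a contour that encloses the eigenvalues of $\LL_0$ in $[-E_n,E_n]$ and no others. Let $P_0$
and $P_\mu=P_0+O(\mu)$ be the corresponding Riesz projections of $\LL_0$ and $\LL$. The range of
$P_\mu$ is a finite-dimensional invariant subspace of $X\times X$. On it $U(t)$ is
$O(e^{3\Gamma|t|/2})$ in any norm.

Let $V\in X\times X$ lie in the kernel of $P_\mu$, so that $\|P_0V\|=O(\mu)\|V\|$. The operator
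$J\LL_0=\operatorname{diag}(H-E_n,H-E_n)$ commutes with $P_0$. It is bounded below by $-E_n$ on
the range of $P_0$ and by $E_n$ on its kernel. For small $\mu$ we therefore have
\[
 \langle J\LL V,V\rangle\geq\tfrac12E_n\|V\|^2.
\]
Also $\langle J\LL V,V\rangle=\|H^{1/2}V\|^2+O(\|V\|^2)$. So on the kernel of $P_\mu$ this
quadratic form is comparable to $\|H^{1/2}V\|^2$. It is conserved by $U(t)$, because $U(t)$
commutes with $\LL$ and the symmetry of $J\LL$ gives $U(t)^*JU(t)=J$.

It follows that $U(t)$ is $O(e^{3\Gamma|t|/2})$ for the norm $\|H^{1/2}V\|$. Since
$U(t)^*=JU(-t)J$, the same bound holds for the dual norm $\|H^{-1/2}V\|$, and by interpolation for
the $L^2$ norm. Finally, $\|V\|_{X\times X}$ is comparable to $\|\LL V\|+\|V\|$, so the bound
passes to $X\times X$.
\end{proof}

\begin{thm}\label{thm:nonlin}
Let $d\leq3$, $g=\pm1$ and $n\notin\{0,1\}^d$, and let $\psi=\psi_{n,\epsilon}$ with $\epsilon>0$
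small. There are constants $c,C>0$ with the following property. For every small $\eta>0$ there is
a solution $u\in C([0,T],X)$ of \eqref{eqn:nls}, with $T\leq C|\log\eta|$, such that
\[
 \|u(0)-\psi\|_X\leq C\eta,\qquad\inf_{\vartheta\in\R}\|u(T)-e^{i\vartheta}\psi\|\geq c.
\]
\end{thm}

\begin{proof}
Let $\lambda$ be an eigenvalue with $\Im\lambda=\Gamma$, and let $(v_1,v_2)$ be an eigenvector
normalized as in Theorem \ref{thm:reduce}(ii). The function
\[
 v_{\rm lin}(t)=e^{-i\lambda t}v_1+\overline{e^{-i\lambda t}v_2}
\]
solves the linearized equation, and $\|v_{\rm lin}(t)\|_X\leq C_0e^{\Gamma t}$ for some
$C_0\geq1$. Let $Q$ be the orthogonal projection of $L^2$ onto the complement of $\mathbb C\psi$.
Up to phases and errors $O(\mu)$, the functions $v_1$, $\bar v_2$ and $\psi/\epsilon$ are three
distinct eigenfunctions of $H$. Hence
\[
 \|Qv_{\rm lin}(t)\|\geq(\sqrt2-O(\mu))e^{\Gamma t}\geq e^{\Gamma t}.
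\]

Let $u=e^{-i\omega t}(\psi+v)$ be the solution with $v(0)=\eta v_{\rm lin}(0)$. Since $X$ is an
algebra, it exists for as long as its norm in $X$ stays bounded. The nonlinear terms in the
equation for $v$ are $g(2\psi|v|^2+\psi v^2+|v|^2v)$, and their norm in $X$ is at most
$C\|v\|_X^2$ when $\|v\|_X\leq1$. Suppose that
\begin{equation}
 \|v(s)\|_X\leq2C_0\eta e^{\Gamma s}\leq1\qquad\text{for }0\leq s\leq t.
 \label{eqn:boot}
\end{equation}
Then Duhamel's formula and Lemma \ref{lem:group} give
\[
 \|v(t)-\eta v_{\rm lin}(t)\|_X\leq C\int_0^te^{3\Gamma(t-s)/2}\eta^2e^{2\Gamma s}\,ds
 \leq C_1\eta^2e^{2\Gamma t}.
\]
Fix $\eta_0>0$ with $2C_0\eta_0\leq1$ and $2C_1\eta_0\leq1$. For $\eta<\eta_0$, define $T$ by
$\eta e^{\Gamma T}=\eta_0$. For $t\leq T$ the last estimate improves the factor $2$ in
\eqref{eqn:boot} to $3/2$. By continuity, the solution exists and satisfies \eqref{eqn:boot} on
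$[0,T]$. For every $\vartheta$ we conclude that
\[
 \|u(T)-e^{i\vartheta}\psi\|\geq\|Qv(T)\|\geq\eta_0-C_1\eta_0^2\geq\eta_0/2.\qedhere
\]
\end{proof}

\end{document}
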